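\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\conv}{conv}

\title[The affine plank conjecture near constant width]{The affine plank conjecture for bodies of almost constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bang's affine plank conjecture for every convex body whose minimal and maximal widths have ratio at least $1-\eps$, where $\eps>0$ is independent of the dimension. No symmetry or regularity is assumed. We also prove the conjecture in a Hausdorff neighbourhood of every smooth, strictly convex, centrally symmetric body. In both cases, the total relative width exceeds $1$ by an amount which is at least linear in the deviation of the planks from being parallel. The main tool is a localized form of Bang's lemma. Finally, we settle the case of almost parallel planks for arbitrary convex bodies.
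\end{abstract}

\maketitle

\section{Relative widths of planks}

Answering a question of Tarski~\cite{T32}, Bang~\cite{B51} showed that the total width of finitely many planks covering a convex body $K\subset\R^d$ is at least the minimal width of $K$. A \emph{plank} of \emph{width} $w>0$ is a set of the form $P=\{x:|\la a,x\ra-b|\le w/2\}$, where $a$ is a unit vector. Let $h(a)=\max\{\la a,u\ra:u\in K-K\}$ be the width of $K$ in direction $a$. The \emph{relative width} of $P$ is the affine invariant quantity
\[
w_K(P)=\frac{w}{h(a)}.
\]
Bang's article ends with the following problem.

\begin{conjecture}[The affine plank conjecture]\label{conj}
If the planks $P_1,\dots,P_n$ cover the convex body $K\subset\R^d$, then $\sum_i w_K(P_i)\ge1$.
\end{conjecture}

The conjecture is open even in the plane. It has been verified for some special coverings: for planks of two directions~\cite{G88,AKP19}, for three planks in the plane~\cite{H93}, and for planks whose successive removal always leaves a convex set~\cite{CM16}. Bakaev and Yehudayoff~\cite{BY26} proved the general lower bound $2/(1+\sqrt d)$, in which $\sqrt d$ may be replaced by the Banach--Mazur distance of $K-K$ from the ball.

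We know of only two classes of bodies for which Conjecture~\ref{conj} has been proved for \emph{all} coverings. For bodies of constant width and their affine images it is Bang's theorem, and for centrally symmetric bodies it is a theorem of Ball~\cite{Ba91}. Both classes are nowhere dense when $d\ge2$. Both proofs rest on the next statement. Given a scalar product on $\R^d$, a \emph{crossing vector} of a plank is a vector orthogonal to it whose length equals its width, everything being measured in that scalar product.

\begin{lemma}[Bang's lemma~\cite{B51}]\label{bang}
Let $v_1,\dots,v_n$ be crossing vectors of the planks $P_1,\dots,P_n$ with respect to a common scalar product. Then no translate of the zonotope $\sum_i[-v_i/2,v_i/2]$ lies in the interior of $\bigcup_iP_i$.
\end{lemma}

In its usual form, the lemma provides a point of each translate which avoids the interiors of the planks. The above version follows by widening the planks slightly. Ambrus~\cite{Am22} extended Bang's lemma, along with its variant due to Kadets~\cite{K05}, to contact pairs of convex bodies. He deduced Conjecture~\ref{conj}, and its analogue for coverings by convex sets, for coverings whose contact pairs satisfy a symmetry identity. Like constant width and central symmetry, such an identity may be destroyed by an arbitrarily small perturbation of $K$.

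Our purpose is to prove the conjecture, with the exact constant $1$, under hypotheses which survive perturbation. For unit vectors $a$ and $e$, put $\theta(a,e)=\min\{|a-e|,|a+e|\}$. If $P_i$ has unit normal $a_i$, the \emph{spread} of the family $P_1,\dots,P_n$ is
\[
\sigma=\min_{|e|=1}\ \sum_i w_K(P_i)\,\theta(a_i,e).
\]
It vanishes exactly when the planks are parallel. Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $\eps,c>0$ with the following property. Let $K\subset\R^d$ be a convex body whose minimal width is at least $1-\eps$ times its diameter. If the planks $P_1,\dots,P_n$ cover $K$, then
\begin{equation}\label{goal}
\sum_i w_K(P_i)\ge1+c\,\sigma.
\end{equation}
\end{theorem}

The linear order in \eqref{goal} is optimal: a ball can be covered by two planks at a small angle $\varphi$, of relative widths $1/2$ and $(1+\sin\varphi)/2$. Ball's theorem is stable in the same sense.

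\begin{theorem}\label{symm}
Let $K_0\subset\R^d$ be a smooth, strictly convex, centrally symmetric convex body. There is $c>0$ such that \eqref{goal} holds for all plank coverings of all convex bodies $K$ in a Hausdorff neighbourhood of $K_0$.
\end{theorem}

Here \emph{smooth} means that each boundary point has a unique supporting hyperplane. By affine invariance we obtain the following.

\begin{corollary}
Conjecture~\ref{conj} holds, with equality only for parallel planks, whenever the Banach--Mazur distance of $K-K$ from the Euclidean ball is at most $1+\eps$. The interior of the set of bodies satisfying Conjecture~\ref{conj} contains all bodies of constant width and all smooth, strictly convex, centrally symmetric bodies.
\end{corollary}

For example, the conjecture holds for every polytope which is close enough to a ball or to a Reuleaux triangle. It also holds for the outer parallel body of any convex body $L$ at distance at least $(2\eps)^{-1}\operatorname{diam}L$. We stress that we do not settle Conjecture~\ref{conj} in general. Our $\eps$ is small, and we make no attempt to optimize it.

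Let us describe the difficulty. Bang's lemma has room to spare when the planks are far from parallel, a fact exploited by Ball~\cite{Ba92}. For nearly parallel planks this gain is only quadratic in the angles. On the other hand, the loss caused by perturbing the body is linear in the angles as soon as the body has a flat face, however small. Hence we need a linear gain. It is supplied by the next result.

Write the points of $\R^d$ as $(z,y)\in\R\times\R^{d-1}$, and consider the double cone
\[
\D=\{(z,y):|z|+|y|\le1\}.
\]
We call a plank \emph{flat} if it has the form
\[
\{(z,y):|z+\la\alpha,y\ra-\zeta|\le t/2\}\qquad\text{with }|\alpha|\le1,
\]
and \emph{steep} otherwise. A flat plank has \emph{slope} $\alpha$, \emph{height} $\zeta$ and \emph{thickness} $t$.

\begin{proposition}\label{cone}
For every $\Lambda\ge1$ there is $c>0$, independent of $d$, with the following property. Let $\D$ be covered by finitely many planks. Let the flat ones have slopes $\alpha_i$ and thicknesses $t_i$, and let the steep ones have total width $\delta$. Put $A=\sum_it_i|\alpha_i|$, and assume that
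\begin{equation}\label{centred}
\sum_it_i|\alpha_i-\beta|\ge A/\Lambda\qquad\text{for all }\beta\in\R^{d-1}.
\end{equation}
Then $\sum_it_i\ge2+cA$ or $\delta\ge cA$.
\end{proposition}

Bang's lemma is normally applied once, to all the planks, regardless of their positions. We apply it on many pieces of the axis of $\D$. On each piece we only use the steep planks and the flat planks passing nearby, and we adapt the scalar product to their slopes.

Proposition~\ref{cone} is proved in Section~\ref{sec_cone}, and the two theorems in Section~\ref{sec_main}. Section~\ref{sec_par} contains a short independent argument for almost parallel planks, which sharpens an estimate of Akopyan, Karasev and Petrov~\cite{AKP19}. Stability of plank coverings in terms of volume is studied in~\cite{BY26b}.

Throughout, $B$ is the Euclidean unit ball. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, which is absolute unless stated otherwise, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

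\section{Coverings of the double cone}\label{sec_cone}

We first record the crossing vectors that will be needed. For $q>0$ and $\beta\in\R^{d-1}$, the \emph{$(q,\beta)$-metric} is the Euclidean structure in which
\[
\tilde z=z+\la\beta,y\ra,\qquad \tilde y=y/\sqrt q
\]
are orthonormal coordinates. In these coordinates a flat plank is given by $|\tilde z+\la\xi,\tilde y\ra-\zeta|\le t/2$, where $\xi=\sqrt q\,(\alpha-\beta)$. Its crossing vector is
\begin{equation}\label{flatvec}
\frac{t\,(1,\xi)}{1+|\xi|^2}.
\end{equation}
This has length at most $t$ in the new metric. In the original coordinates, its $y$-component has length at most $qt|\alpha-\beta|$.

Now take a steep plank of width $w$ and unit normal $(n_0,n')$, so that $|n_0|<|n'|$. The length of its crossing vector in the new metric is
\begin{equation}\label{steepvec}
\frac{w}{\sqrt{n_0^2+q|n'-n_0\beta|^2}}\le\frac{3w}{\sqrt q},
\end{equation}
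provided that either $|\beta|\le1/2$, or $|\beta|\le1$ and $q\le1$. Indeed, in the first case $|n'-n_0\beta|\ge|n'|/2\ge1/3$, and in the second $n_0^2+|n'-n_0\beta|^2\ge1/3$. The $y$-component of this crossing vector therefore has length at most $3w$.

\begin{proof}[Proof of Proposition~\ref{cone}]
We use three small parameters: an absolute constant $\kappa$, a number $\nu$ which is small in terms of $\kappa$ and $\Lambda$, and finally $c$, which is small in terms of all of these. Implied constants do not depend on any of them. Suppose that $A>0$ and
\begin{equation}\label{contra}
\sum_it_i\le2+cA,\qquad\delta\le cA.
\end{equation}
Since $A\le\sum t_i$, we have $A\le4$. Let $N$ be the integer with $\nu A\le2^{-N}<2\nu A$; it is large, because $\nu$ is small. Cutting the flat planks into parallel pieces affects none of the assumptions, so we may suppose that
\[
t_i\le\tau:=cA/N\qquad\text{for all }i.
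\]
Let $\zeta_i$ be the heights of the flat planks. For $I\subset\R$ we write $i\in I$ if $\zeta_i\in I$, and we set $\mu(I)=\sum_{i\in I}t_i$.

\medskip\noindent
\emph{Step 1: $\mu$ is close to Lebesgue measure.}
Let $I\subset[-1,1]$ be an interval with midpoint $m$. Take the flat planks with $i\in I$ and all the steep planks, and form their zonotope in the $(c,0)$-metric, centred at $(m,0)$. By \eqref{flatvec} and \eqref{steepvec}, its points satisfy
\[
2\big(|z-m|+|y|\big)\le\mu(I)+cA+\frac{3\delta}{\sqrt c}+3\delta\le\mu(I)+7\sqrt c\,A.
\]
If the right side were less than $|I|-\tau$, the zonotope would lie in the interior of $\D$ and miss all the other planks, contrary to Lemma~\ref{bang}. Thus $\mu(I)\ge|I|-8\sqrt c\,A$. Applying this also to the two components of $[-1,1]\setminus I$ and using \eqref{contra}, we get
\begin{equation}\label{leb}
\big|\mu(I)-|I|\big|\le17\sqrt c\,A\le\nu A/2.
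\end{equation}

The points $\pm(1-2^{-k})$, $0\le k\le N$, bound $2N$ consecutive half-open intervals $C_{-N},\dots,C_{N-1}$, which we call cells. The length $D_j$ of $C_j$ equals its distance from $\{-1,1\}$. It is at least $\nu A$, and the lengths of adjacent cells differ by a factor of at most $2$. By \eqref{contra} and \eqref{leb},
\begin{equation}\label{cells}
D_j/2\le\mu(C_j)\le2D_j,\qquad \mu\Big(\R\setminus\bigcup_jC_j\Big)\le5\nu A.
\end{equation}

\medskip\noindent
\emph{Step 2: the local metrics.}
For $-N\le j\le N-1$, put
\[
M_j=\sum_k\frac{4^{-|j-k|}}{D_k}\sum_{i\in C_k}t_i|\alpha_i|,\qquad q_j=\frac\kappa{M_j},\qquad\psi_j(x)=\min\{1,q_j|x|^2\}.
\]
The numbers $M_j$ are positive by \eqref{cells}, and consecutive ones differ by a factor of at most $4$. Since $D_j/D_k\le2^{|j-k|}$, we have
\begin{equation}\label{Mj}
\sum_{i\in C_j}t_i|\alpha_i|\le D_jM_j,\qquad\sum_jD_jM_j\le3A,\qquad\sum_j\sqrt{M_j}\lesssim\frac1{\sqrt\nu}.
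\end{equation}
The last bound follows from $M_j\le3A/D_j$. Note also that
\begin{equation}\label{quasi}
\psi_j(x+x')\le2\psi_j(x)+2\psi_j(x').
\end{equation}
For $-N\le j\le N-2$ define
\[
X_j=\frac1{D_j}\sum_{\substack{i\in C_j\\k\in C_{j+1}}}t_it_k|\alpha_i-\alpha_k|,\qquad
E_j=\frac1{D_j}\sum_{\substack{i\in C_j\\k\in C_{j+1}}}t_it_k\,\psi_j(\alpha_i-\alpha_k).
\]
Set $E_j=0$ for all other $j$, and $E=\sum_jE_j$. We shall prove incompatible lower and upper bounds for $E$.

\medskip\noindent
\emph{Step 3: the lower bound.}
This is a standard chaining argument. Let $\bar\alpha_j$ be the mean of the slopes $\alpha_i$, $i\in C_j$, with weights $t_i$. By the triangle inequality and \eqref{cells}, each of the quantities
\[
D_j|\bar\alpha_j-\bar\alpha_{j+1}|,\qquad\sum_{i\in C_j}t_i|\alpha_i-\bar\alpha_j|,\qquad\sum_{i\in C_{j+1}}t_i|\alpha_i-\bar\alpha_{j+1}|
\]
is $\lesssim X_j$. The lengths $D_j$ decay geometrically away from the centre, so telescoping gives $\sum_jD_j|\bar\alpha_j-\bar\alpha_0|\lesssim\sum_jX_j$. Consequently, by \eqref{centred} and \eqref{cells},
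\[
\frac A\Lambda\le\sum_it_i|\alpha_i-\bar\alpha_0|\lesssim\sum_jX_j+\nu A.
\]
As $\nu$ is small, $\sum_jX_j\ge c_1A/\Lambda$ with an absolute constant $c_1\in(0,1)$.

If $|x|\le2$ and $0<\lambda\le1/4$, then $\psi_j(x)\ge2\lambda|x|-\lambda^2/q_j$. Hence $E_j\ge2\lambda X_j-8\lambda^2D_jM_j/\kappa$. Summing over $j$ with $\lambda=c_1\kappa/(24\Lambda)$, we obtain
\begin{equation}\label{lower}
E\ge\frac{c_1^2\kappa}{24\Lambda^2}\,A.
\end{equation}

\medskip\noindent
\emph{Step 4: cutting the axis.}
For $i\in C_j$ put
\[
g_i=\frac1{D_j}\sum_{k\in C_{j-1}\cup C_{j+1}}t_k\,\psi_j(\alpha_i-\alpha_k),
\]
where $C_{-N-1}=C_N=\emptyset$. Then $\sum_{i\in C_j}t_ig_i\lesssim E_{j-1}+E_j$. A uniformly random point of the middle half of $C_j$ is within $\sqrt\kappa D_j$ of a given height with probability at most $4\sqrt\kappa$. So there is a point $s_j$ in the middle half for which the interval $Y_j=[s_j-\sqrt\kappa D_j,\,s_j+\sqrt\kappa D_j]\subset C_j$ satisfies
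\begin{equation}\label{cut}
\sum_{i\in Y_j}t_ig_i\lesssim\sqrt\kappa\,(E_{j-1}+E_j).
\end{equation}
For $-N\le j\le N-4$ let $I_j=[s_j,s_{j+3})$. This interval contains $C_{j+1}\cup C_{j+2}$. The intervals $I_j$ with $j$ in a fixed residue class modulo $3$ are disjoint, and they cover all of $[-1,1]$ except for a set of length $\lesssim\nu A$. By \eqref{contra}, it follows that
\begin{equation}\label{total}
\sum_j\big(\mu(I_j)-|I_j|\big)\lesssim\nu A.
\end{equation}

\medskip\noindent
\emph{Step 5: Bang's lemma on $I_j$.}
Fix $j$, and abbreviate $I=I_j$, $D=D_j$ and $q=q_j$. Let $m$ be the midpoint of $I$, and let $I^*=C_j\cup\dots\cup C_{j+3}$. Then
\begin{equation}\label{window}
\mu(I)\asymp\mu(I^*)\asymp D,\qquad q\sum_{i\in I^*}t_i|\alpha_i|\lesssim\kappa D.
\end{equation}
Choose $\beta\in\R^{d-1}$ so as to minimize $\sum_{i\in I}t_i\log(1+q|\alpha_i-\beta|^2)$, and put $\xi_i=\sqrt q\,(\alpha_i-\beta)$ for every flat plank. At the minimum,
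\begin{equation}\label{balance}
\sum_{i\in I}\frac{t_i\xi_i}{1+|\xi_i|^2}=0.
\end{equation}
Comparison with $\beta=0$, together with $|\alpha_i|\le1$, gives
\begin{equation}\label{Gsmall}
G_j:=\sum_{i\in I}\frac{t_i|\xi_i|^2}{1+|\xi_i|^2}\le\sum_{i\in I}t_i\log(1+|\xi_i|^2)\le q\sum_{i\in I}t_i|\alpha_i|^2\lesssim\kappa D.
\end{equation}
By \eqref{balance}, $\beta$ is the mean of the slopes $\alpha_i$, $i\in I$, with weights $t_i/(1+|\xi_i|^2)$. These weights sum to $\mu(I)-G_j\asymp D$. Therefore $|\beta|\le1$ and $q|\beta|\lesssim\kappa$. In particular, $|\beta|\le1/2$ if $q>1$, so \eqref{steepvec} applies.

Call a flat plank \emph{exceptional} if $i\in(Y_j\cup Y_{j+3})\setminus I$ and $|\xi_i|>1$. Let $H_j$ be the total thickness of the exceptional planks. Take the flat planks with $i\in I$, the exceptional planks and all the steep planks. Let $Z$ be their zonotope in the $(q,\beta)$-metric, centred at $(m,0)$. On $Z$ we have
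\begin{equation}\label{lateral}
|y|\le q\sum_{i\in I^*}t_i|\alpha_i-\beta|+3\delta\lesssim\kappa D,
\end{equation}
where we used \eqref{window} and $\delta\le cA\le\kappa\nu A\le\kappa D$.

Let $|\xi|\le1$. The inequality $|1+s|\le1+s+s^2/2$ holds for all real $s$. Combined with \eqref{balance}, it gives
\[
\sum_{i\in I}\frac{t_i|1+\la\xi,\xi_i\ra|}{1+|\xi_i|^2}\le\sum_{i\in I}t_i\,\frac{1+|\xi_i|^2/2}{1+|\xi_i|^2}=\mu(I)-\frac{G_j}2.
\]
Estimating the contributions of the other crossing vectors by their lengths, we find that on $Z$,
\begin{equation}\label{extent}
2\,|\tilde z+\la\xi,\tilde y\ra-m|\le L:=\mu(I)-\frac{G_j}2+2H_j+\frac{6\delta}{\sqrt q}.
\end{equation}

We claim that $L\ge|I|-\tau$. Assume the opposite. By \eqref{extent} with $\xi=0$, we have $\tilde z\in I$ on $Z$. The distance of $I$ from $\{-1,1\}$ is at least $D/8$, and $|z|+|y|\le|\tilde z|+2|y|$. Hence \eqref{lateral} shows that $Z$ lies in the interior of $\D$. Consider a flat plank which was not used in $Z$, so that $i\notin I$. If $|\xi_i|\le1$, it misses $Z$ by \eqref{extent} with $\xi=\xi_i$. If $|\xi_i|>1$, then $\zeta_i$ is at distance at least $\sqrt\kappa D/8$ from $I$, because the plank is not exceptional. On $Z$, the value of $z+\la\alpha_i,y\ra$ differs from $\tilde z$ by at most $2|y|\lesssim\kappa D$, and $t_i\le\tau\le\kappa D$. So this plank misses $Z$ too. This contradicts Lemma~\ref{bang} and proves the claim. In other words,
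\begin{equation}\label{local}
\frac{G_j}2\le\mu(I_j)-|I_j|+2H_j+6\delta\sqrt{M_j/\kappa}+\tau.
\end{equation}

\medskip\noindent
\emph{Step 6: the upper bound.}
We keep the notation of Step 5. Clearly $\sum_{k\in I}t_k\psi_j(\alpha_k-\beta)\le2G_j$. Since $I$ contains $C_{j+1}\cup C_{j+2}$, inequality \eqref{quasi} implies
\begin{equation}\label{EG}
E_{j+1}\lesssim G_j.
\end{equation}
For an exceptional plank $i$ and any $k$,
\[
1=\psi_j(\alpha_i-\beta)\le2\psi_j(\alpha_i-\alpha_k)+2\psi_j(\alpha_k-\beta).
\]
Average this with weights $t_k$, over $k\in C_{j+1}$ if $i\in Y_j$, and over $k\in C_{j+2}$ if $i\in Y_{j+3}$. The result is $1\lesssim g_i+G_j/D$. By \eqref{Gsmall} and the smallness of $\kappa$, this means that $1\lesssim g_i$. Now \eqref{cut} gives
\[
\sum_jH_j\lesssim\sqrt\kappa\,E.
\]
The two terms $E_{-N}$ and $E_{N-2}$ are not covered by \eqref{EG}, but they are $\lesssim\nu A$ since $\psi_j\le1$. Sum \eqref{local} over $j$, and use \eqref{Mj}, \eqref{total} and $N\tau=cA$. We arrive at
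\[
E\lesssim\sqrt\kappa\,E+\nu A+\frac{cA}{\sqrt{\kappa\nu}}.
\]
The first term on the right is absorbed by the left side, and the third is at most the second for small $c$. Thus $E\lesssim\nu A$. This contradicts \eqref{lower} when $\nu$ is small compared to $\kappa/\Lambda^2$.
\end{proof}

\section{Proof of the main results}\label{sec_main}

The following notation is used throughout this section. The planks $P_i$ cover $K$. They have unit normals $a_i$, widths $w_i$ and relative widths $r_i=w_i/h(a_i)$, and $W=\sum r_i$. Let $e$ be a unit vector at which the spread is attained. Orient the normals so that $\la a_i,e\ra\ge0$, and put $\theta_i=|a_i-e|$. Thus $\sigma=\sum r_i\theta_i\le\sqrt2\,W$. If $\sigma=0$, then the planks are parallel and $W\ge1$.

Choose $p_+,p_-\in K$ such that $u=p_+-p_-$ satisfies $\la e,u\ra=h(e)$, and let $o=(p_++p_-)/2$. The nonnegative quantity
\[
\Delta=\sum_ir_i\big(h(a_i)-\la a_i,u\ra+\theta_i^2\big)
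\]
controls the error made by measuring all the planks along the chord $[p_-,p_+]$. If $u'\in K-K$ satisfies $\la a_i,u'\ra=h(a_i)$, then $\la e,u'-u\ra\le0$, and so
\begin{equation}\label{loss}
h(a_i)-\la a_i,u\ra\le\la a_i-e,u'-u\ra\le\theta_i|u'-u|.
\end{equation}

\begin{lemma}\label{crit}
For each $\rho\in(0,1)$ there is $\eta>0$, independent of $d$, with the following property. If $o+\rho B\subset K\subset o+B$, $W\le1+\eta\sigma$ and $\Delta\le\eta\sigma$, then $\sigma=0$.
\end{lemma}

\begin{proof}
In this proof, the implied constants depend on $\rho$. Introduce coordinates by
\begin{equation}\label{coord}
x=o+\frac z2\,u+\rho y,\qquad z\in\R,\quad y\in e^\perp.
\end{equation}
In these coordinates $\D\subset K$. Since $|u|\le2$ and $\la e,u\ra\ge2\rho$, the linear part of \eqref{coord} and its inverse have norms $\lesssim1$. The plank $P_i$ has normal vector $(\la a_i,u\ra/2,\rho a_i')$, where $a_i'$ is the projection of $a_i$ to $e^\perp$. Its width in the new coordinates is $\asymp r_i$. So is its thickness $t_i$, if it is flat.

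The planks with $\theta_i>\rho/2$ have total relative width $\lesssim\Delta\le\eta\sigma$. All the other planks are flat and satisfy $\la a_i,u\ra\ge\rho$. For them,
\begin{equation}\label{thick}
t_i=\frac{2r_ih(a_i)}{\la a_i,u\ra}\le2r_i+\frac2\rho\,r_i\big(h(a_i)-\la a_i,u\ra\big).
\end{equation}
In the notation of Proposition~\ref{cone}, it follows that
\begin{equation}\label{both}
\sum t_i-2\lesssim\eta\sigma,\qquad\delta\lesssim\eta\sigma.
\end{equation}

For $|\beta|\le1$, let $a(\beta)$ be a unit normal, in the original metric, of the hyperplanes of slope $\beta$. Then $a(0)=\pm e$. The change of coordinates is bi-Lipschitz on directions, so $|\alpha_i-\beta|\asymp\theta(a_i,a(\beta))$ for every flat plank. Taking $\beta=0$ gives $A\lesssim\sigma$. On the other hand, the steep planks have total relative width $\lesssim\eta\sigma$. For small $\eta$, the minimality in the definition of $\sigma$ therefore yields
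\[
\frac\sigma2\le\sum_{i\text{ flat}}r_i\,\theta(a_i,a(\beta))\lesssim\sum_{i\text{ flat}}t_i|\alpha_i-\beta|.
\]
The minimum of the last sum over all $\beta$ is attained in the unit ball. Hence $A\asymp\sigma$, and \eqref{centred} holds with $\Lambda$ depending only on $\rho$. Proposition~\ref{cone} and \eqref{both} give $\sigma\lesssim\eta\sigma$, so $\sigma=0$ if $\eta$ is small enough.
\end{proof}

We turn to bodies of almost constant width. Normalize $K$ to have diameter $1$, so that
\begin{equation}\label{acw}
(1-\eps)B\subset K-K\subset B.
\end{equation}
Let $\|\cdot\|$ be the norm with unit ball $K-K$. We need two elementary facts. First, if $v$ is a boundary point of $K-K$ with outer unit normal $a$, then $\la a,v\ra\ge1-\eps$ and $|v|\le1$. Thus
\begin{equation}\label{normal}
|v-a|\le\sqrt{2\eps}.
\end{equation}
Second, if $x,x'\in K$ and $|x-x'|^2\ge8\eps$, then
\begin{equation}\label{depth}
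\frac{x+x'}2+\Big(\frac{|x-x'|^2}8-\eps\Big)B\subset K.
\end{equation}
Indeed, let $a$ be a unit vector, and let $p$ minimize $\la a,\cdot\ra$ on $K$. By the parallelogram law, $|(x+x')/2-p|\le1-|x-x'|^2/8$. The maximum of $\la a,\cdot-p\ra$ on $K$ is at least $1-\eps$, and \eqref{depth} follows.

We say that a set \emph{fits in} $\lambda K$ if it lies in a translate of $\lambda K$. If two sets fit in $\lambda K$ and $\lambda'K$, their Minkowski sum fits in $(\lambda+\lambda')K$. For $\|v\|=1$ put
\[
U(v)=[-v/2,v/2],\qquad S(v)=\conv\big(U(v)\cup\tfrac1{20}B\big).
\]
The vector $v$ is the difference of two points of $K$. For small $\eps$, \eqref{depth} shows that the ball of radius $1/10$ about their midpoint lies in $K$. Hence $S(v)$ fits in $K$.

\begin{lemma}\label{fit}
Let $0<\gamma\le1/4$, and assume \eqref{acw} with $\eps\le\gamma^2/64$. If $\|v\|=\|v'\|=1$ and $|v\pm v'|\ge\gamma$ for both signs, then $S(v)+U(v')$ fits in $(2-\gamma^2/500)K$.
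\end{lemma}

\begin{proof}
Translate $K$ so that $\pm v/2\in K$. Then $\frac1{10}B\subset K\subset B$. Take $x_+,x_-\in K$ with $x_+-x_-=v'$. One of the points $\pm v/2$ is at distance at least $\gamma/2$ from both $x_+$ and $x_-$, since otherwise $|v|<\gamma$, $|v-v'|<\gamma$ or $|v+v'|<\gamma$. We may assume that this point is $-v/2$.

Put $s=\gamma^2/100$. We claim that
\begin{equation}\label{fitincl}
X+x-sv+\frac s5B\subset2K
\end{equation}
for all $X\in S(v)$ and $x\in[x_-,x_+]$. By convexity, we may assume that $x=x_\pm$, and that $X=\pm v/2$ or $X\in\frac1{20}B$. If $X=-v/2$, then $X+x+\frac{\gamma^2}{32}B\subset2K$ by \eqref{depth}, which suffices. If $X\in\frac1{20}B$, then $X-sv+\frac s5B\subset\frac1{10}B\subset K$. If $X=v/2$, then
\[
X-sv+\frac s5B=(1-2s)\frac v2+2s\cdot\frac1{10}B\subset K.
\]
This proves \eqref{fitincl}. Since $K\subset B$, we may replace $B$ by $K$ in \eqref{fitincl}, and then cancel $\frac s5K$ from both sides.
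\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{acw}. Then $o+\frac1{10}B\subset K\subset o+B$. Let $\eta$ be given by Lemma~\ref{crit} for $\rho=1/10$. We choose $\gamma$ small in terms of $\eta$, and then $\eps$ and $c$ small in terms of $\gamma$. Suppose that $W<1+c\sigma$. Then $0<\sigma\le3$ and $W\le2$. We shall show that $\Delta\le\eta\sigma$, contradicting Lemma~\ref{crit}.

By \eqref{loss} and \eqref{normal},
\begin{equation}\label{loss2}
h(a_i)-\la a_i,u\ra\le\theta_i^2+3\sqrt\eps\,\theta_i.
\end{equation}
So the task is to show that $\sum r_i\theta_i^2$ is small compared to $\sigma$.

Write $u=h(e)(e+b)$ with $b\perp e$; then $|b|\lesssim\sqrt\eps$. Let $Q=\mathrm{Id}+be^T+eb^T$, and put $u_i=Qa_i/\|Qa_i\|$. Since $u=Qe/\|Qe\|$, we have
\[
|u_i-a_i|\lesssim\sqrt\eps,\qquad|u_i-u|\lesssim\theta_i.
\]
Let $n_i$ be an outer unit normal of $K-K$ at $u_i$. Then $|a_i-n_i|\lesssim\sqrt\eps$ by \eqref{normal}, and hence
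\[
\la a_i,u-u_i\ra\le\la a_i-n_i,u-u_i\ra\lesssim\sqrt\eps\,\theta_i.
\]
Together with \eqref{loss2} and the trivial bound $h(a_i)-\la a_i,u_i\ra\le|a_i-u_i|$, this gives
\[
h(a_i)-\la a_i,u_i\ra\lesssim\min\{\sqrt\eps,\ \theta_i^2+\sqrt\eps\,\theta_i\}\lesssim\eps^{1/4}\theta_i.
\]
With respect to the scalar product $\la Q^{-1}\cdot,\cdot\ra$, the plank $P_i$ has crossing vector $v_i=m_iu_i$, where $m_i=w_i/\la a_i,u_i\ra$. We have just shown that $0\le m_i-r_i\lesssim\eps^{1/4}r_i\theta_i$. So $T=\sum m_i$ satisfies
\begin{equation}\label{T}
T-1\lesssim(c+\eps^{1/4})\,\sigma.
\end{equation}
The zonotope $Z=\sum m_iU(u_i)$ fits in $TK$. By Lemma~\ref{bang}, it does not fit in $\lambda K$ for any $\lambda<1$. In particular, $T\ge1$. We now improve on the factor $T$ twice.

First, let $\gamma_1=\gamma/100$, and call $i$ and $k$ \emph{separated} if $|u_i\pm u_k|\ge\gamma_1$ for both signs. Apply Lemma~\ref{fit} to the separated pairs in the decomposition
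\[
Z=\sum_{i,k}\frac{m_im_k}{2T}\big(U(u_i)+U(u_k)\big).
\]
We obtain
\[
1\le T-\frac{\gamma_1^2}{1000\,T}\sum_{i,k\text{ separated}}m_im_k.
\]
Hence, for some $k$, the sum of the $m_i$ over the indices $i$ separated from $k$ is at most $1000(T-1)/\gamma_1^2$. For all other $i$ we have $\theta(a_i,a_k)\le2\gamma_1$. Testing the definition of the spread with $a_k$, and using \eqref{T} with small $c$ and $\eps$, we conclude that
\begin{equation}\label{crude}
\sigma\le\gamma/10.
\end{equation}

Second, call $i$ \emph{near} if $\theta_i\le\gamma$. Let $V$ be the sum of the $v_i$ over the near indices, and let $v=V/\|V\|$. By \eqref{crude}, the sum of the remaining $m_i$ is at most $1/5$. Since $T\ge1$, it follows that $\|V\|\ge\la V,e\ra\ge1/2$. For near $i$, the vector $v_i/\la v_i,e\ra$ is within $O(\gamma)$ of $e$. The same then holds for $V/\la V,e\ra$, and $|v-e|\le C_0\gamma$ with an absolute constant $C_0$. We claim that
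\begin{equation}\label{spindle}
\sum_{i\text{ near}}m_iU(u_i)\subset\|V\|\,S(v).
\end{equation}
For near $i$, write $v_i=\lambda_iV+f_i$ with $\lambda_i=\la v_i,e\ra/\la V,e\ra$. Then $\sum\lambda_i=1$, $\sum f_i=0$ and $|f_i|\lesssim\gamma\lambda_i\|V\|$. Let $|s_i|\le1/2$, and assume by symmetry that $s=\sum\lambda_is_i\ge0$. We have
\[
\sum s_iv_i=sV-\sum\big(\tfrac12-s_i\big)f_i.
\]
The last sum has length $\lesssim\gamma(1-2s)\|V\|$, which is at most $(1-2s)\|V\|/20$ for small $\gamma$. This proves \eqref{spindle}.

Call $i$ \emph{far} if $\theta_i>(C_0+2)\gamma$, and let $F=\sum_{i\text{ far}}m_i$. Then $F\le1/5\le\|V\|$, and $|v\pm u_i|\ge\gamma$ for far $i$. By \eqref{spindle},
\[
Z\subset(\|V\|-F)\,S(v)+\sum_{i\text{ far}}m_i\big(S(v)+U(u_i)\big)+{\sum_i}'m_iU(u_i),
\]
where the last sum is over the indices which are neither near nor far. Since $\|V\|\le\sum_{i\text{ near}}m_i$, Lemma~\ref{fit} shows that $Z$ fits in $(T-\gamma^2F/500)K$. Thus $F\le500(T-1)/\gamma^2$.

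Finally, $\sum r_i\theta_i^2\le(C_0+2)\gamma\sigma+2F$. By \eqref{loss2} and \eqref{T},
\[
\Delta\lesssim\Big(\gamma+\sqrt\eps+\frac{c+\eps^{1/4}}{\gamma^2}\Big)\sigma.
\]
Our choice of the parameters gives $\Delta\le\eta\sigma$, as required.
\end{proof}

For Theorem~\ref{symm} we need the matrix statement behind Ball's theorem~\cite{Ba91}. We quote it in the form proved by Akopyan and Polyanskii~\cite{AP26}.

\begin{lemma}[Ball]\label{ball}
Let $(f_{kl})$ be a real $n\times n$ matrix with $f_{kk}=1$ for all $k$, and let $b_1,\dots,b_n\in\R$. There is $\lambda\in\R^n$ with $\sum_l\lambda_l^2\le n$ such that $|\sum_lf_{kl}\lambda_l-b_k|\ge1$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{symm}]
We may assume that $K_0=-K_0\subset\frac12B$. If the theorem fails, there is a sequence of bodies $K\to K_0$ with coverings for which $\sigma>0$ and $W\le1+o(\sigma)$. In particular, $\sigma$ is bounded and $W\le1+o(1)$. We suppress the index of the sequence, and we assume that $e$ converges. Since $K_0$ is strictly convex, the points $p_\pm$ converge to a pair of opposite boundary points of $K_0$, and their midpoint tends to the origin. So the inclusions in Lemma~\ref{crit} eventually hold with a fixed $\rho$, and it suffices to prove that $\Delta=o(\sigma)$. Implied constants may now depend on $K_0$.

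We first show that $\sigma\to0$. The body $K$ contains a dilate $L=(1-o(1))K_0$. For a sufficiently large integer $N$, cover each $P_i$ by $\lfloor Nw_L(P_i)\rfloor+1$ open planks parallel to it, each of width $1/N$ relative to $L$. This gives $n'\le(1+o(1))N$ planks of the form $\{x:|f_k(x)-b_k|<1\}$, where $f_k$ is linear and $\max_Lf_k=N$. Let this maximum be attained at $x_k\in L$. By Lemma~\ref{ball}, some point $x=\frac1N\sum\lambda_kx_k$ with $\sum\lambda_k^2\le n'$ avoids all these planks, and so $x\notin L$. Choose a linear functional $\varphi$ with $\max_L\varphi=1<\varphi(x)$. By the Cauchy--Schwarz inequality,
\[
\frac1{n'}\sum_k\varphi(x_k)^2\ge\Big(\frac N{n'}\Big)^2\ge1-o(1).
\]
Hence $|\varphi(x_k)|=1-o(1)$ for all but $o(n')$ indices $k$. For these indices, the smoothness of $K_0$ and compactness show that the direction of $f_k$ is within $o(1)$ of that of $\pm\varphi$. Thus $\sigma\to0$.

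Now fix $\omega>0$. Since $K-K$ converges to the strictly convex body $2K_0$, inequality \eqref{loss} provides $0<\gamma\le\min\{\omega,\rho/2\}$ such that eventually
\begin{equation}\label{loss3}
h(a_i)-\la a_i,u\ra\le\omega\theta_i\qquad\text{whenever }\theta_i\le\gamma.
\end{equation}
Let $F$ be the total relative width of the planks with $\theta_i>\gamma$. We use the coordinates \eqref{coord}. Let $(z_i,y_i)$ be the crossing vector of $P_i$ in the $(q,0)$-metric, and let $R>0$. If $\theta_i\le\gamma$, then by \eqref{flatvec},
\[
|z_i|\le t_i,\qquad|y_i|\le qt_i|\alpha_i|\lesssim qr_i\theta_i.
\]
If $\theta_i>\gamma$, the normal vector $(n_0,n'')=(\la a_i,u\ra/2,\rho a_i')$ satisfies $\gamma\lesssim|n''|$, and the crossing vector is $w_i(n_0,qn'')/(n_0^2+q|n''|^2)$. So
\[
|z_i|\lesssim\frac{r_i}{q\gamma^2},\qquad|y_i|\lesssim\frac{r_i}\gamma.
\]
Fix $q$ and then $R$ so large that $q/R\le\omega$, and that $|z_i|+|y_i|/R\le r_i$ whenever $\theta_i>\gamma$. By \eqref{thick} and \eqref{loss3},
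\begin{equation}\label{sumR}
\sum_i\Big(|z_i|+\frac{|y_i|}R\Big)\le2(W-F)+O(\omega\sigma)+F.
\end{equation}
Moreover, $\sum|y_i|\lesssim(q+\gamma^{-2})\sigma\to0$.

In the limiting coordinates, $z=\pm1$ are the tangent hyperplanes of $K_0$ at the ends of the axis. Since $K_0$ is smooth, there is a small $s>0$ such that the two discs $\{z=\pm(1-s/R),\ |y|\le s\}$ lie in its interior. Eventually $K$ contains the corresponding discs as well as $p_\pm$, and therefore also the set
\[
\{(z,y):|z|+|y|/R\le1,\ |y|\le s\}.
\]
By Lemma~\ref{bang}, the left side of \eqref{sumR} must then be at least $2$. As $W\le1+o(\sigma)$, we obtain $F\lesssim\omega\sigma$ eventually. By \eqref{loss3},
\[
\Delta\le(\omega+\gamma)\sigma+O(F)\lesssim\omega\sigma.
\]
The implied constant does not depend on $\omega$, so $\Delta=o(\sigma)$.
\end{proof}

\section{Almost parallel planks}\label{sec_par}

In the above proofs the planks were close to parallel only on average. If all of them are almost parallel, no assumption on the body is needed.

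Extend $h$ to the support function of $K-K$, which is a norm. Following Akopyan, Karasev and Petrov~\cite{AKP19}, we call the planks $P_1,\dots,P_n$ \emph{almost parallel} if they have normal vectors $a_i$ with $h(a_i)=1$ such that
\[
h\Big(\sum_ic_ia_i\Big)\ge1
\]
whenever all the $c_i$ are nonnegative and at least one of them equals $1$. For bodies of constant width, this holds if $\la a_i,a_k\ra\ge0$ for all $i,k$. It was shown in \cite{AKP19} by symplectic methods that almost parallel planks covering $K\subset\R^d$ have total relative width at least $(d+1)/(2d)$. The sharp bound follows by replacing the maximization in the proof of Bang's lemma with the iteration used to find the least fixed point of a monotone map.

\begin{proposition}
Conjecture~\ref{conj} holds for every convex body and every covering of it by almost parallel planks.
\end{proposition}

\begin{proof}
For each $k$, the convex set $\{a_k+\sum_{i\ne k}c_ia_i:c_i\ge0\}$ is disjoint from the open unit ball of $h$. Separating these two sets, we find $p_k^+,p_k^-\in K$ such that $u_k=p_k^+-p_k^-$ satisfies $\la a_k,u_k\ra=1$ and $\la a_i,u_k\ra\ge0$ for all $i$.

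Suppose that the total relative width is less than $1$. Then $K$ is covered by open planks $\{x:b_i<\la a_i,x\ra<b_i+r_i\}$ with $\sum r_i=1$. Start at the point $x=\sum_kr_kp_k^-\in K$. Whenever $x$ lies in the $i$th plank, replace it by $x+r_iu_i$. After this step $\la a_i,x\ra>b_i+r_i$, and no later step decreases $\la a_i,x\ra$. So each index is used at most once. Consequently, $x$ always has the form $\sum_kr_kp_k^\pm$ and stays in $K$. After at most $n$ steps it lies in none of the planks, a contradiction.
\end{proof}

\end{document}
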